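\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hess}{\operatorname{Hess}_{\mathbb F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Int}{\operatorname{int}}

\title[A Short Proof of Liouville Rigidity]{A Short Proof of Liouville Rigidity for Real and Complex Degenerate Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang, Ma and Wu that
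an admissible set $\mathcal A$ is Liouville admissible exactly when the
equation
\[
\mathrm{Hess}_{\mathbb F}u\in\partial\mathcal A
\]
has no nonconstant bounded, globally $C^{0,\alpha}$ entire viscosity solution.

The proof places a Gaussian average of arbitrary width between a nonnegative
solution $u$ and a fixed multiple of $u^2$. It requires no induction on the
dimension, and it applies to all bounded uniformly continuous solutions.
\end{abstract}

\maketitle

\section{Introduction}

A bounded harmonic function on Euclidean space is constant because it
coincides with its averages, and averages taken at a large scale vary slowly
\cite{Nelson}. Solutions of degenerate Hessian equations have no mean value
identity. The aim of this paper is to show that they satisfy a two-sided
inequality which serves the same purpose.

Let $V$ be a finite-dimensional vector space over $\F\in\{\R,\C\}$, and let
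$\Q(V)$ be the space of symmetric or Hermitian forms on $V$, according to the
field. We study viscosity solutions of
\begin{equation}\label{PDE}
\Hess u\in\Sigma:=\partial\A,
\end{equation}
where $\A\subset\Q(V)$ is admissible. Fang--Ma--Wu \cite{FMW} determined the
sets $\A$ for which \eqref{PDE} has the Liouville property. Their criterion,
Liouville admissibility, is a condition on the sets that $\A$ induces on the
quotients of $V$. All definitions are recalled in Section~\ref{sec:setup}. We
give a new proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FMW}}]\label{thm:intro}
For an admissible set $\A\subset\Q(V)$ and an exponent $0<\alpha\le1$, the
following two conditions are equivalent:
\begin{enumerate}
\item $\A$ is Liouville admissible;
\item the only bounded, globally $C^{0,\alpha}$ viscosity solutions of
\eqref{PDE} on $V$ are the constants.
\end{enumerate}
\end{theorem}

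The substantial implication is (1)$\Rightarrow$(2). Write $[f]_r$ for the
Gaussian average of $f$ at scale $r$. We prove that a solution with
$0\le u\le M$ satisfies
\begin{equation}\label{sandwich}
\frac{u^2}{2M}\ \le\ \frac1{2M}\bigl[\,[u]_r^2\,\bigr]_r\ \le\ u
\qquad\text{for every }r>0.
\end{equation}
The middle term has gradient $O(1/r)$. Hence $(\sup u)^2\le 2M\inf u$, and
the normalization $\inf u=0$ gives $u\equiv0$.

The lower bound in \eqref{sandwich} comes from subharmonicity. The upper bound
rests on two observations. The Gaussian is positive everywhere, so averaging
the square of a smooth subsolution gains positivity in every direction along
which that subsolution is not constant. A single use of Liouville
admissibility, on the quotient by all the remaining directions, then shows
that the average is a strict subsolution, unless the original function is
constant. Next, we translate $u$ so as to maximize the difference between the
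two sides of the upper bound. Strictness is impossible at a maximum, so the
translates converge to a constant, and for constants the bound is obvious.

We draw on three strands of earlier work.

First, the closest precedent is the Liouville theorem of
Dinew--Ko{\l}odziej \cite{DK} for maximal $k$-subharmonic functions. The ideas
of extracting positivity from an average of $u^2$, of taking limits of
translates, and of subtracting a small quadratic are theirs. Their method was
adapted by Tosatti--Weinkove \cite{TW}, Sz\'ekelyhidi \cite{Sz},
Fu--Yau--Zhang \cite{FYZ} and Fang--Ma--Wu \cite{FMW}. In particular,
mollification both before and after squaring appears in \cite{Sz,FMW}, and the
treatment of sets $\A$ that are not cones is taken from \cite{FMW}. The proofs
in \cite{DK,Sz,FMW} proceed by induction on the dimension, with two cases
according to whether a directional energy degenerates along a sequence of large
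balls. The recent gradient estimates of Chu--Liu \cite{CL} and Guo--Song
\cite{GS} on compact manifolds take a different route and bypass the Liouville
theorem.

Second, maximizing a functional over the limits of translates is a classical
device, familiar from the Choquet--Deny theorem on the equation $f=f*\sigma$
\cite{CD}.

Finally, we smooth subsolutions by writing $\A$ as an intersection of
uniformly elliptic half-spaces. This is an elementary case of the strong
Bellman principle of Harvey--Lawson \cite{HL}, and we include its proof.

Our contribution is the inequality \eqref{sandwich} and its derivation, which
replace both the induction and the two cases. Several tools of \cite{FMW}
also drop out: Cartan's lemma, sup-convolutions, the
Alexandrov--Bakelman--Pucci estimate, the stability of viscosity solutions, and
the descent of supersolutions and of Liouville admissibility to quotients. The
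supersolution property is used once, directly from its definition. Beyond
calculus and basic integration, we need only the separation of convex sets, the
Poisson integral on a ball, and the Arzel\`a--Ascoli theorem. For the easier
implication (2)$\Rightarrow$(1) we keep the construction of \cite{FMW}. No
result of the papers cited above is assumed.

Section~\ref{sec:setup} contains the definitions and the precise statement.
Section~\ref{sec:geometry} treats the geometry of quotients, and
Section~\ref{sec:tools} treats Gaussian averages. The main theorem is proved
in Section~\ref{sec:proof}.

\section{Hessian Equations And Admissible Sets}\label{sec:setup}

This section recalls the framework of \cite{FMW} and formulates the theorem in
the form that we prove.

Let $\Q_+(V)$ and $\Q_{++}(V)$ consist of the positive semidefinite and the
positive definite forms. In linear coordinates, $\Hess v$ is $(v_{ij})$ if
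$\F=\R$ and $(v_{i\bar j})$ if $\F=\C$. For a real-valued function $v$ and
$\xi\in V$, put
\[
\partial_\xi v=\sum_i\xi^iv_i=
\begin{cases}
dv(\xi),&\F=\R,\\
\frac12\bigl(dv(\xi)-\sqrt{-1}\,dv(\sqrt{-1}\,\xi)\bigr),&\F=\C.
\end{cases}
\]
This expression is $\F$-linear in $\xi$, and it vanishes identically exactly
when $v$ is invariant under translations by $\F\xi$. Over either field, the
product rule reads
\begin{equation}\label{product}
\Hess\bigl(\tfrac12v^2\bigr)(\xi,\xi)=v\,\Hess v(\xi,\xi)+|\partial_\xi v|^2.
\end{equation}

\begin{definition}
We call $\A\subset\Q(V)$ \emph{admissible} when it is closed and
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $0\in\A$;
\item\label{A2} $\A+\Q_+(V)\subset\A$;
\item\label{A3} $\A$ is convex;
\item\label{A4} $\Tr_h\ge0$ on $\A$ for some metric $h\in\Q_{++}(V)$.
\end{enumerate}
\end{definition}

By \ref{A2}, the open sets $\A+\Q_{++}(V)$ and $\Int\A+\Q_+(V)$ lie in $\A$.
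Thus
\begin{equation}\label{interior}
\A+\Q_{++}(V)\subset\Int\A,\qquad \Int\A+\Q_+(V)\subset\Int\A.
\end{equation}

\begin{definition}
A continuous function $u\colon V\to\R$ is a (viscosity) \emph{subsolution}
for $\A$ if $\Hess\phi(x)\in\A$ whenever $\phi$ is $C^2$ and $x$ is a local
maximum point of $u-\phi$. It is a \emph{supersolution} if
$\Hess\phi(x)\notin\Int\A$ whenever $\phi$ is $C^2$ and $x$ is a local minimum
point of $u-\phi$. A function with both properties is a \emph{solution} of
\eqref{PDE}.
\end{definition}

A cutoff shows that $\phi$ need only be defined near $x$. By the second
derivative test, \ref{A2} and \eqref{interior}, a $C^2$ function is a
subsolution if its Hessian lies in $\A$ everywhere, and a solution if its
Hessian lies in $\Sigma$ everywhere.

For a proper $\F$-linear subspace $N\subset V$, with projection
$q_N\colon V\to V/N$, and for a set $S\subset\Q(V)$, write
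\[
S_{/N}=\{B\in\Q(V/N):q_N^*B\in S\}.
\]
If $f\in C^2(V/N)$, the chain rule gives
\begin{equation}\label{chain}
\Hess(f\circ q_N)(x)=q_N^*\bigl(\Hess f(q_Nx)\bigr).
\end{equation}

\begin{definition}\label{def:LA}
An admissible set is \emph{terminal} if it has no nonconstant continuous
subsolution that is bounded above. An admissible set $\A\subset\Q(V)$ is
\emph{Liouville admissible} if each $\F$-linear subspace $0\ne N\subsetneq V$
satisfies at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{LAa} $\Sigma_{/N}=\partial(\A_{/N})$;
\item\label{LAb} some terminal subset of $\Q(V/N)$ contains $\A_{/N}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\A\subset\Q(V)$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{forward} If $\A$ is Liouville admissible, then every bounded
uniformly continuous solution of \eqref{PDE} on $V$ is constant.
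\item\label{converse} Otherwise, \eqref{PDE} has a nonconstant solution on $V$
that is smooth, bounded and globally Lipschitz.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} follows, because globally $C^{0,\alpha}$ functions are
uniformly continuous, and bounded Lipschitz functions are globally
$C^{0,\alpha}$ for every $0<\alpha\le1$.

\section{Geometry Of Quotient Sets}\label{sec:geometry}

We need two elementary facts, which correspond to
\cite[Lemma 2.7 and Proposition 3.8]{FMW}. The second enters only in the
converse direction.

\begin{lemma}\label{lem:quotient}
Let $\A$ be admissible and let $N\subsetneq V$ be an $\F$-linear subspace.
Then $\A_{/N}$ is admissible, and $\Sigma_{/N}$ equals either
$\partial(\A_{/N})$ or $\A_{/N}$.
\end{lemma}

\begin{proof}
The map $q_N^*$ is linear and preserves positive semidefiniteness, so
$\A_{/N}$ is closed and satisfies \ref{A1}--\ref{A3}. Give $V/N$ the metric of
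the $h$-orthogonal complement of $N$. The trace of $B\in\Q(V/N)$ is then
$\Tr_h(q_N^*B)$, which yields \ref{A4}.

The set $O=\A_{/N}\setminus\Sigma_{/N}=(\Int\A)_{/N}$ is open. If it is empty,
then $\Sigma_{/N}=\A_{/N}$. Otherwise fix $B_0\in O$. Any
$B\in\Int(\A_{/N})$ can be written as $tB_0+(1-t)B_1$ with $t>0$ small and
$B_1\in\A_{/N}$. By convexity,
\[
q_N^*B\in t\Int\A+(1-t)\A\subset\Int\A.
\]
Hence $O=\Int(\A_{/N})$, that is, $\Sigma_{/N}=\partial(\A_{/N})$.
\end{proof}

\section{Technical Tools}\label{sec:tools}

Throughout this section $\A$ is admissible. We use the metric $h$ of \ref{A4}
to identify the real vector space underlying $V$ with Euclidean space
$(\R^d,|\cdot|)$.

\subsection{Gaussian Averages}
For $r>0$ and a bounded continuous function $f$ on $V$, with values in $\R$ or
in a space of forms, define
\[
[f]_r(x)=\int_Vf(x-ry)\,e^{-\pi|y|^2}\,dy
=r^{-d}\int_Vf(y)\,e^{-\pi|x-y|^2/r^2}\,dy.
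\]
This operation preserves inequalities and commutes with translations. It
commutes with differentiation on functions with bounded derivatives, and
$[f]_r\to f$ pointwise as $r\to0$. We also use the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $[f]_r$ is smooth, and $|D^k[f]_r|\le C_kr^{-k}\sup|f|$, where
$C_k$ depends only on $k$ and $d$.
\item\label{G2} If the $f_j$ are uniformly bounded and $f_j\to f$ pointwise,
then $D^k[f_j]_r\to D^k[f]_r$ pointwise for each $k\ge0$.
\item\label{G3} If $f$ takes values in a closed convex set, so does $[f]_r$.
\item\label{G4} If $f\ge0$ and $[f]_r$ vanishes at one point, then $f\equiv0$.
\end{enumerate}
The first two follow from differentiation of the kernel and dominated
convergence. The last two hold because the kernel is an everywhere positive
probability density.

\subsection{Averages Of Subsolutions}

\begin{lemma}\label{lem:smooth}
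If $u$ is a bounded continuous subsolution for $\A$, then for every $r>0$,
\[
\Hess[u]_r\in\A\qquad\text{and}\qquad u\le[u]_r\qquad\text{on }V.
\]
\end{lemma}

\begin{proof}
The set $\A$ is an intersection of half-spaces $\{\ell\ge c\}$ in which the
real linear functional $\ell$ is positive on $\Q_+(V)\setminus\{0\}$. Indeed,
given $X\notin\A$, separation provides $\ell_0$ and $c$ with
$\ell_0(X)<c\le\inf_\A\ell_0$. Since $\A$ contains the cone $\Q_+(V)$, we have
$\ell_0\ge0$ on that cone. By \ref{A4}, for small $\varepsilon>0$ the
functional $\ell=\ell_0+\varepsilon\Tr_h$ gives a half-space of the required
kind that contains $\A$ and omits $X$.

Fix such a half-space. The constant-coefficient operator $L=\ell\circ\Hess$ is
elliptic, because \eqref{product} gives $L(\lambda^2)>0$ for each real linear
function $\lambda\ne0$. It is therefore the Laplacian of some Euclidean norm
$\|\cdot\|$ on $\R^d$. Let $\sigma$ be the normalized surface measure on the
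unit sphere of this norm. We claim that
\begin{equation}\label{mean}
\int u(x+sy)\,d\sigma(y)\ge u(x)+\frac{cs^2}{2d}
\qquad(x\in V,\ s>0).
\end{equation}
Let $H$ be the Poisson integral of $u$ on the ball $\{z:\|z-x\|\le s\}$. For
$c'<c$, set
\[
\phi(z)=H(z)+\frac{c'}{2d}\bigl(\|z-x\|^2-s^2\bigr).
\]
Inside the ball $L\phi=c'<c$, so $\Hess\phi\notin\A$ and $u-\phi$ has no
interior maximum. As $u=\phi$ on the boundary, we get $u(x)\le\phi(x)$. Since
$H(x)$ is the left side of \eqref{mean}, letting $c'\to c$ proves the claim.

By Fubini's theorem, \eqref{mean} also holds for the smooth function $[u]_r$.
Taylor expansion as $s\to0$ gives $L[u]_r\ge c$. The half-space was arbitrary,
so $\Hess[u]_r\in\A$.

Finally, take $\ell=\Tr_h$ and $c=0$. Then $\|\cdot\|$ is a multiple of
$|\cdot|$, and integrating \eqref{mean} in polar coordinates gives
$[u]_r\ge u$.
\end{proof}

\section{Proof Of Theorem \ref{thm:main}}\label{sec:proof}

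We begin with the key proposition, which turns a nonconstant subsolution into
a strict one. The forward direction uses Liouville admissibility only through
this statement.

\begin{proposition}\label{prop:strict}
Let $\A$ be Liouville admissible and let $M,r>0$. Suppose that
$v\colon V\to[0,M]$ is smooth and nonconstant, has bounded derivatives, and
satisfies $\Hess v\in\A$ everywhere. Then
\[
\frac1{2M}\Hess[v^2]_r(0)\in\Int\A.
\]
\end{proposition}

\begin{proof}
The set $N=\{\xi\in V:\partial_\xi v\equiv0\}$ is a proper $\F$-linear
subspace, and $v=f\circ q_N$ for a smooth, bounded, nonconstant function $f$ on
$V/N$. By \eqref{chain}, $\Hess f\in\A_{/N}$. Thus $f$ is a subsolution for
every admissible set containing $\A_{/N}$, and no such set is terminal.
Definition~\ref{def:LA} therefore gives
\begin{equation}\label{compatible}
\Sigma_{/N}=\partial(\A_{/N})
\end{equation}
when $N\neq0$. When $N=0$, this equality is trivial.

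By \eqref{product} and \eqref{chain},
$\frac1{2M}\Hess[v^2]_r(0)=q_N^*B+Y$, where
\[
B=\Bigl[\frac vM\,(\Hess f)\circ q_N\Bigr]_r(0),
\qquad
Y(\xi,\xi)=\frac1M\bigl[\,|\partial_\xi v|^2\,\bigr]_r(0).
\]
The set $\A_{/N}$ is closed, convex and contains $0$, while $0\le v/M\le1$.
Hence $B\in\A_{/N}$ by \ref{G3}. The form $Y$ is positive semidefinite, and by
\ref{G4}, $Y(\xi,\xi)=0$ exactly when $\xi\in N$. Hence $Y=q_N^*P$ with
$P\in\Q_{++}(V/N)$.

Applying \eqref{interior} to $\A_{/N}$, we find $B+P\in\Int(\A_{/N})$. By
\eqref{compatible}, $B+P\notin\Sigma_{/N}$. Therefore
$q_N^*(B+P)\in\A\setminus\Sigma=\Int\A$.
\end{proof}

The forward direction now follows from one application of the maximum
principle.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{forward}]
Let $u$ be a bounded uniformly continuous solution. Subtract a constant so
that $\inf u=0$, and fix $M>0$ with $u\le M$. For $r>0$ and continuous
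$f\colon V\to[0,M]$, put
\[
T_rf=\frac1{2M}\bigl[\,[f]_r^2\,\bigr]_r.
\]

\smallskip
\noindent\textbf{Step 1: $T_ru\le u$.}
Fix $r$. The function $T_ru-u$ is bounded and continuous. For each integer
$j\ge1$, the function $T_ru-u-|\cdot|^2/j$ therefore attains its maximum at
some point $x_j$. Put $u_j=u(x_j+\cdot)$. Maximality gives
\begin{equation}\label{max}
T_ru(x)-u(x)-\frac{|x|^2}{j}\le T_ru_j(0)-u_j(0)\qquad(x\in V).
\end{equation}
The supersolution property at $x_j$, tested with $T_ru-|\cdot|^2/j$, gives
\begin{equation}\label{super}
\Hess(T_ru_j)(0)-\frac1j\Hess\bigl(|\cdot|^2\bigr)\notin\Int\A,
\end{equation}
where $\Hess(|\cdot|^2)$ is a constant form.

The $u_j$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly to a continuous function
$w\colon V\to[0,M]$. Let $v=[w]_r$; it takes values in $[0,M]$ and has bounded
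derivatives by \ref{G1}. Using \ref{G2} twice, we see that $[u_j]_r\to v$ and
$T_ru_j\to T_rw$ pointwise, together with all derivatives. We pass to the
limit in Lemma~\ref{lem:smooth}, applied to $u_j$, and in \eqref{super}. Since
$\A$ and the complement of $\Int\A$ are closed, we obtain
\[
\Hess v\in\A,\qquad w\le v,\qquad
\frac1{2M}\Hess[v^2]_r(0)\notin\Int\A.
\]

By Proposition~\ref{prop:strict}, $v$ is a constant $c\in[0,M]$. Then
$c-w\ge0$ and $[c-w]_r=0$, so $w\equiv c$ by \ref{G4}. Letting $j\to\infty$ in
\eqref{max} along the subsequence, we conclude that
\[
T_ru(x)-u(x)\le\frac{c^2}{2M}-c\le0\qquad(x\in V).
\]

\smallskip
\noindent\textbf{Step 2: $u\equiv0$.}
Lemma~\ref{lem:smooth} gives $[u]_r\ge u\ge0$. Together with the
Cauchy--Schwarz inequality, this yields
\[
2M\,T_ru\ge[u^2]_r\ge[u]_r^2\ge u^2,
\]
which completes the proof of \eqref{sandwich}. By \ref{G1},
$|DT_ru|\le C_1M/r$. Hence, for all $x,y\in V$ and $r>0$,
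\[
\frac{u(y)^2}{2M}\le T_ru(y)\le T_ru(x)+\frac{C_1M}{r}|x-y|
\le u(x)+\frac{C_1M}{r}|x-y|.
\]
Let $r\to\infty$, and then take the infimum over $x$. This gives $u(y)=0$ for
every $y$.
\end{proof}

It remains to prove the converse. As in \cite[Section 7]{FMW}, we truncate a
subsolution on a quotient, smooth it, and pull it back.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{converse}]
Choose a subspace $N$ for which both \ref{LAa} and \ref{LAb} of
Definition~\ref{def:LA} fail. By Lemma~\ref{lem:quotient},
$\Sigma_{/N}=\A_{/N}$ and $\A_{/N}$ is admissible. Since \ref{LAb} fails,
$\A_{/N}$ is not terminal. It therefore has a continuous subsolution $f$ on
$V/N$ that is bounded above and takes two values $a<b$.

The function $g=\max\{f,a\}$ is bounded, continuous and nonconstant. It is a
subsolution for $\A_{/N}$, because a test function touching $g$ from above
also touches either $f$ or the constant $a$ from above, and constants are
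subsolutions by \ref{A1}. Choose $r$ so small that the Gaussian average
$[g]_r$ on $V/N$ is nonconstant. Lemma~\ref{lem:smooth}, applied on $V/N$,
gives
\[
\Hess[g]_r\in\A_{/N}=\Sigma_{/N}.
\]
By \eqref{chain}, the nonconstant function $u=[g]_r\circ q_N$ satisfies
$\Hess u\in\Sigma$ everywhere, so it solves \eqref{PDE}. By \ref{G1}, it is
smooth, bounded and globally Lipschitz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD}
G.~Choquet and J.~Deny,
\emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$},
C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem{CL}
J.~Chu and Y.~Liu,
\emph{Alternative proof of the gradient estimate for complex Hessian
equations}, arXiv:2609.33091 (2026).

\bibitem{DK}
S.~Dinew and S.~Ko{\l}odziej,
\emph{Liouville and Calabi--Yau type theorems for complex Hessian equations},
Amer. J. Math. \textbf{139} (2017), 403--415.

\bibitem{FMW}
H.~Fang, B.~Ma and J.~Wu,
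\emph{Liouville rigidity for real and complex degenerate Hessian equations},
arXiv:2607.21024 (2026).

\bibitem{FYZ}
J.~Fu, S.-T.~Yau and D.~Zhang,
\emph{The critical LYZ equation in K\"ahler geometry},
arXiv:2511.21492 (2025).

\bibitem{GS}
B.~Guo and J.~Song,
\emph{Stability and gradient estimates for fully nonlinear elliptic equations
on Hermitian manifolds}, arXiv:2609.39726 (2026).

\bibitem{HL}
F.~R.~Harvey and H.~B.~Lawson, Jr.,
\emph{The equivalence of viscosity and distributional subsolutions for convex
subequations -- a strong Bellman principle},
Bull. Braz. Math. Soc. (N.S.) \textbf{44} (2013), 621--652.

\bibitem{Nelson}
E.~Nelson,
\emph{A proof of Liouville's theorem},
Proc. Amer. Math. Soc. \textbf{12} (1961), 995.

\bibitem{Sz}
G.~Sz\'ekelyhidi,
\emph{Fully non-linear elliptic equations on compact Hermitian manifolds},
J. Differential Geom. \textbf{109} (2018), 337--378.

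\bibitem{TW}
V.~Tosatti and B.~Weinkove,
\emph{The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a
compact K\"ahler manifold},
J. Amer. Math. Soc. \textbf{30} (2017), 311--346.

\end{thebibliography}

\end{document}
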